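\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\,{\circ}\,}
\newcommand{\tn}{\,{\ast}\,}
\newcommand{\tS}{\,{\ast_S}\,}

\title{Five-chromatic locally bipartite graphs and\\ a dense set of tripartiteness thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is locally bipartite if the neighbourhood of each vertex induces a bipartite graph. Illingworth asked whether a locally bipartite graph of order $n$ and minimum degree greater than $n/2$ can fail to be $4$-colourable. We show that it can, by constructing $5$-chromatic examples with minimum degree $(55/109-o(1))n$. For a graph $H$, let $\delta_\chi(H,c)$ be the minimum-degree ratio above which all large $H$-free graphs are $c$-colourable. Ning, Wang and Xue proved that $\delta_\chi(H,2)$ takes exactly eight values on $3$-chromatic graphs, and asked for the values of $\delta_\chi(H,3)$ on $4$-chromatic graphs. We prove that these values are dense in $[1/2,1/2+\gamma_0]$ for some $\gamma_0>0$.
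\end{abstract}

\section{Introduction}

Graphs are finite and simple. The order, minimum degree and chromatic number of $G$ are denoted by $|G|$, $\delta(G)$ and $\chi(G)$, and $G$ is $H$-free if no subgraph of $G$ is a copy of $H$. We write $G_1\vee G_2$ for the join of two graphs, $K_r(t)$ for the complete $r$-partite graph with parts of size $t$, and $[k]=\{1,\ldots,k\}$. To \emph{blow up} a vertex is to replace it by an independent set of vertices with the same neighbours.

The theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} says in particular that a triangle-free graph $G$ with $\delta(G)>2|G|/5$ is bipartite. Erd\H{o}s and Simonovits \cite{ES} conjectured that $\delta(G)>|G|/3$ forces a triangle-free graph to be $3$-colourable. H\"aggkvist \cite{Hagg} refuted this with a blow-up of the Gr\"otzsch graph, and Brandt and Thomass\'e \cite{BT} showed that four colours suffice.

The next natural class consists of the \emph{locally bipartite} graphs, in which all neighbourhoods induce bipartite graphs. More generally, a graph is \emph{$r$-locally bipartite} if the common neighbours of each $r$-clique induce a bipartite graph. The chromatic threshold of locally bipartite graphs, that is, the minimum-degree ratio above which their chromatic number is bounded, equals $1/2$. This is due to {\L}uczak and Thomass\'e \cite{LT} and to Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}. For $r$-locally bipartite graphs it equals $r/(r+1)$ \cite{IlC}. Illingworth obtained the following bounds above the threshold.

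\begin{theorem}[\cite{IlB}]\label{thm:Ill}
A locally bipartite graph $G$ is $3$-colourable if $\delta(G)>4|G|/7$, and is $4$-colourable if $\delta(G)>6|G|/11$.
\end{theorem}

He gave $4$-chromatic examples with ratios decreasing from $4/7$ to $1/2$, and asked whether any locally bipartite graph with $\delta(G)>|G|/2$ needs more than four colours \cite[Section~1.2]{IlB}. Our first theorem settles this question, together with its analogue for every $r$.

\begin{theorem}\label{thm:five}
For all $r,t\in\N$ there is an $r$-locally bipartite graph $G$ with
\[
\chi(G)=r+4,\qquad |G|=(54r+55)t+7r,\qquad \delta(G)=(54r+1)t+7(r-1).
\]
If $t\ge8$, then $\delta(G)>\frac r{r+1}|G|$. In particular, there are $5$-chromatic locally bipartite graphs whose minimum-degree ratios tend to $55/109$.
\end{theorem}

Thus the $4$-colourability threshold of locally bipartite graphs lies in $[55/109,6/11]$ and is strictly larger than their chromatic threshold. We do not determine its exact value, or whether five colours always suffice above $1/2$.

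We next forbid a single graph. Let $\delta_\chi(H,c)$ be the infimum of those $d$ for which all sufficiently large $H$-free graphs $G$ with $\delta(G)\ge d|G|$ satisfy $\chi(G)\le c$. The problem of determining these numbers goes back to \cite{ES} and appears as \cite[Problem~45]{ABGKM}. Its first nontrivial case is $c=\chi(H)-1$. Ning, Wang and Xue \cite{NWX} proved that
\[
\{\delta_\chi(H,2):\chi(H)=3\}=\left\{\frac12,\frac25,\frac27,\frac14,\frac29,\frac15,\frac2{11},\frac16\right\},
\]
and asked for the set $\mathcal D=\{\delta_\chi(H,3):\chi(H)=4\}$ \cite[Problem~7.1]{NWX}. Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ} showed that the wheels $K_1\vee C_{2k+1}$ with $k\ge2$ contribute exactly two values, $7/12$ and $4/7$. Related parameters also suggest a discrete answer. The chromatic threshold takes three values on $4$-chromatic graphs \cite{ABGKM}, and the threshold for being tripartite after deleting $o(n^2)$ edges takes at most eleven values in $[8/15,1]$ \cite{IlS}. Our second theorem shows that $\mathcal D$ is far from discrete.

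\begin{theorem}\label{thm:dense}
There is $\gamma_0>0$ such that every nonempty open subinterval of $[1/2,1/2+\gamma_0]$ contains $\delta_\chi(H,3)$ for some $4$-chromatic graph $H$.
\end{theorem}

Since $\mathcal D\subseteq[1/2,2/3]$, this determines the closure of $\mathcal D$ near its lower end. We do not describe $\mathcal D$ itself, but the theorem rules out an answer in the form of a finite list or of finitely many monotone sequences.

Our constructions resemble one in \cite{HHMLZ}. There an independent set, the hub, is joined to a blown-up odd cycle, the rim, and forbidden subgraphs are excluded by examining common neighbourhoods of cliques. Stability is proved by adding nonnegative degree deficits around the rim, which fixes each part up to the total deficit. We allow each hub vertex to miss some of the rim, and we leave some rim vertices unblown, as in examples from \cite{Hagg,IlB,NWX}. Theorem~\ref{thm:five} arises when the rim contains the Gr\"otzsch graph. For Theorem~\ref{thm:dense} the rim is a long odd cycle, and a deficit count ties the optimal degree to a sum of continued fractions.

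Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}. In Section~\ref{sec:templates} we show that the optimal degree of a hub-and-rim construction is approximated by thresholds of single $4$-chromatic graphs. Section~\ref{sec:dense} supplies the constructions needed for Theorem~\ref{thm:dense}.

\section{A five-chromatic locally bipartite graph}\label{sec:five}

The Gr\"otzsch graph $\Gamma$ has vertices $o,u_i,v_i$ and edges $ou_i$, $v_iv_{i+1}$, $u_iv_{i-1}$, $u_iv_{i+1}$, where $i\in\Z_5$. It is triangle-free and $4$-chromatic. Form $R$ by attaching a pendant vertex to each of $v_0,u_0,u_2,u_3$. Put
\begin{gather*}
S_1=\{v_1,v_3,v_4\},\qquad S_2=\{v_1,v_2,v_4\},\qquad S_3=\{o,u_1,v_1\},\\
S_4=\{o,u_4,v_4\},\qquad S_5=\{u_1,u_4,v_2,v_3\}.
\end{gather*}
Let $B$ be obtained from $R$ by adding vertices $x_1,\ldots,x_5$ with $N_B(x_j)=V(R)\setminus S_j$.

\begin{lemma}\label{lem:B}
The graph $B$ is locally bipartite and $\chi(B)=5$.
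\end{lemma}

\begin{proof}
As $R$ is triangle-free, the neighbourhood of a vertex of $R$ is the union of an independent set of $R$ and a subset of the independent set $\{x_1,\ldots,x_5\}$. For $x_j$ it is enough to check that $\Gamma-S_j$ is bipartite. If $j\in\{1,2\}$, then $\{u_0,\ldots,u_4\}$ is one side of a bipartition. If $j\in\{3,4\}$, the subscripts define a homomorphism from $\Gamma-S_j$ to a path in $C_5$. If $j=5$, the sides are $\{v_0,u_0,u_2,u_3\}$ and $\{o,v_1,v_4\}$.

Clearly $\chi(B)\le5$. Suppose that $B$ has a proper $4$-colouring. Both ends of a pendant edge of $R$ are adjacent to every $x_j$. We may therefore assume that the $x_j$ receive only colours $1$ and $2$, and that at least three receive colour $1$. Since $\chi(\Gamma)=4$, some vertex of $\Gamma$ has colour $1$. It lies in at least three of the sets $S_j$, so it is $v_1$ or $v_4$.

If it is $v_1$, then $x_1,x_2,x_3$ have colour $1$ and $x_4,x_5$ have colour $2$. Within $\Gamma$, these colours are then confined to $S_1\cap S_2\cap S_3=\{v_1\}$ and $S_4\cap S_5=\{u_4\}$. If it is $v_4$, they are similarly confined to $\{v_4\}$ and $S_3\cap S_5=\{u_1\}$. Either way, the five-cycle $ou_2v_3v_2u_3o$ uses only colours $3$ and $4$, a contradiction.
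\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Blow up $x_1,\ldots,x_5$ to sets of sizes $10t,10t,15t,15t,4t$, which together form a hub of size $54t$. Blow up $v_0$ to size $20t$, each of $u_2,u_3$ to size $15t$, and $u_0$ and each pendant vertex to size $t$. These sets have total size $55t$. The other seven vertices remain single. The resulting graph $G_1$ has order $109t+7$, and it is locally bipartite and $5$-chromatic by Lemma~\ref{lem:B}.

The sets $S_j$ contain only single vertices, so every hub vertex has degree at least $55t$. For the other vertices, the numbers of neighbours outside the seven single vertices are as follows.
\[
\begin{array}{l|cccccc}
 & o & v_1,v_4 & v_2,v_3 & u_1,u_4 & v_0,u_0,u_2,u_3 & \text{pendant}\\ \hline
\text{in the hub} & 24t & 19t & 40t & 35t & 54t & 54t\\
\text{outside the hub} & 31t & 36t & 15t & 20t & t & \ge t
\end{array}
\]
The copies of the pendant vertex at $u_0$ have degree exactly $55t$. Hence $\delta(G_1)=55t$.

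Let $G=K_{r-1}(54t+7)\vee G_1$. It has the stated order and chromatic number, and $\delta(G)=|G|-(54t+7)$. This exceeds $r|G|/(r+1)$ precisely when $t>7$. An $r$-clique of $G$ has one, two or three vertices in $G_1$. Their common neighbourhood in $G_1$ is bipartite, independent or empty, respectively, and the clique avoids zero, one or two parts of $K_{r-1}(54t+7)$. In each case its common neighbourhood in $G$ is bipartite.
\end{proof}

\section{From wheel templates to forbidden graphs}\label{sec:templates}

A \emph{template} is a graph $F$ whose vertices are partitioned into nonempty independent sets $X$ and $Y_i$, $i\in\Z_L$, where $L\ge11$ is odd. We call $X$ the \emph{hub}, $Y=\bigcup_iY_i$ the \emph{rim}, and the sets $Y_i$ \emph{classes}. Two rim vertices are adjacent exactly when their classes are consecutive. The edges between $X$ and $Y$ are arbitrary. Among the vertices that form classes on their own, some are declared \emph{thin}, and two others are named $z_1,z_2$. A \emph{link} is a pair of thin vertices in classes $Y_i,Y_{i+3}$ such that $Y_{i+1}\cup Y_{i+2}$ has no thin vertex.

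A \emph{weighting} is a nonzero function $w:V(F)\to[0,\infty)$ that vanishes on thin vertices. We write $w(S)=\sum_{v\in S}w(v)$ and $w(F)=w(V(F))$. A vertex $v$ is \emph{$d$-good} if $w(N_F(v))\ge d\,w(F)$. The weighting is \emph{$d$-admissible} if
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item $z_1$, $z_2$ and all vertices of positive weight are $d$-good;
\item $w(X\cup Y_{i-1}\cup Y_{i+1})\ge d\,w(F)$ for every $i$;
\item every link, with at most one exception, contains a $d$-good vertex.
\end{enumerate}

\begin{theorem}\label{thm:template}
Let $F$ be a template with $\chi(F)=4$, and let $1/2<d<2/3$. Suppose that some weighting makes every vertex $d$-good, and that no weighting is $d'$-admissible for any $d'>d$. Then for every $\varepsilon>0$ there is a $4$-chromatic graph $H$ with $d\le\delta_\chi(H,3)\le d+\varepsilon$.
\end{theorem}

The proof uses two classical results. In a product of graphs, two tuples are adjacent if they are adjacent in every coordinate.

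\begin{theorem}[\cite{Er,GL}]\label{thm:tools}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For fixed $k,p\in\N$ and $\alpha>0$, and for large $n$, every subset of $[n]^k$ of size at least $\alpha n^k$ contains a product $A_1\times\cdots\times A_k$ with all $|A_i|=p$.
\item Every independent set of size $3^{m-1}$ in the product of $m$ triangles is obtained by fixing the value of one coordinate.
\end{enumerate}
\end{theorem}

A \emph{$d$-witness} is a graph $T$ whose vertices are partitioned into a set $U$ and an induced odd cycle $C$, together with an independent set $I\subseteq U$, such that
\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item every vertex has at least $d|U|$ neighbours in $U$;
\item any two vertices of $I$ have two adjacent common neighbours in $U$;
\item every vertex outside $I$ has a neighbour in $I$.
\end{enumerate}
A witness is not $3$-colourable, since (W2) would make $I$ monochromatic and (W3) would leave only two colours for $C$. Let $T\langle p\rangle$ be obtained by blowing up each vertex of $U$ to size $p$, leaving $C$ unchanged. The next lemma rests on a robust form of Illingworth's observation on largest independent sets \cite[Section~2]{IlB}.

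\begin{lemma}\label{lem:witness}
For $1/2<d'<d''<2/3$ there is a finite family $\mathcal T$ of $d'$-witnesses with the following property. For each $p$, every sufficiently large graph $G$ with $\chi(G)\ge4$ and $\delta(G)\ge d''|G|$ contains $T\langle p\rangle$ for some $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Put $n=|G|$, $\gamma=2d''-1$ and $\eta=\gamma^2/64$. Choose a largest vertex set $A$ spanning at most $\eta n^2$ edges. Let $J$ consist of the vertices of $G$ with at most $\gamma n/4$ neighbours in $A$. Then $|A\setminus J|\le\gamma n/8$, so each vertex outside $J$ has at least $\gamma n/8$ neighbours in $J$. Any two vertices of $J$ have at least
\[
2(d''n-\gamma n/4)-(n-|A|)=|A|+\gamma n/2
\]
common neighbours. By the choice of $A$, these span more than $\eta n^2$ edges.

Suppose that $J$ contains an edge $uv$. Each edge of $G$ lies in at least $\gamma n$ triangles. Theorem~\ref{thm:tools}(i) therefore gives a copy of $K_3(p+2)$ with two parts in $N(u)\cap N(v)$. Hence $G$ contains $K_3(p+2)$ with one edge added, and this contains $T_0\langle p\rangle$ for the following witness $T_0$. Take triangles $U=\{x,a,b\}$ and $C=c_1c_2c_3$, put $I=\{x\}$, join $c_1$ and $c_2$ to $x,a$, and join $c_3$ to $x,b$.

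Now suppose that $J$ is independent. Then $|J|\le(1-d'')n$, and $G-J$ is non-bipartite with minimum degree at least $\gamma n$. Let $C$ be a shortest odd cycle of $G-J$. No vertex of $G-J$ has more than three neighbours on $C$, so $|C|\le3/\gamma$. Choose $k$ vertices of $G$ independently and uniformly, where $k$ is large in terms of $d'$ and $d''$. Let $U$ be the set chosen and let $I=U\cap J$. By Chernoff's inequality and the counts above, each of the $O(k^2)$ requirements in (W1)--(W3) fails with probability exponentially small in $k$. Thus, for large $n$, at least half of all $k$-tuples consist of distinct vertices outside $C$ and form a $d'$-witness with $C$. There are boundedly many labelled witnesses of this size, so one of them, $T$, arises from $\Omega(n^k)$ tuples. Theorem~\ref{thm:tools}(i) gives $T\langle p\rangle\subseteq G$.
\end{proof}

We combine the witnesses into one graph by taking a product. Recovering a map on one factor from a map on a product is a familiar idea in the study of multiplicative graphs; see \cite{HHMN} for odd cycles.

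\begin{proof}[Proof of Theorem~\ref{thm:template}]
Choose $d<d'<d''<\min\{d+\varepsilon,2/3\}$. List the witnesses from Lemma~\ref{lem:witness} as $T_1,\ldots,T_m$, with associated $U_j,I_j,C_j$, repeating one if necessary so that $m\ge2$. By (W1), each $T_j[U_j]$ is connected and has every edge in a triangle. Fix a triangle in each $T_j[U_j]$ and label its vertices $1,2,3$. Fix also a proper colouring $\kappa$ of each $C_j$ with colours $1,2,3$ that uses colour $3$ once.

Let $P$ be the product of the graphs $T_j[U_j]$. For $u\in U_j$ and $a\in[3]$, let $(u,a)_j$ be the tuple with $u$ in coordinate $j$ and the vertex labelled $a$ in every other coordinate. Form $H_0$ from the disjoint union of $P,C_1,\ldots,C_m$ by joining $c\in V(C_j)$ to $(u,a)_j$ whenever $cu\in E(T_j)$ and $a\ne\kappa(c)$. Obtain $H$ by blowing up each vertex of $P$ to size $L+1$.

Map $H_0$ to $T_j$ by projecting $P$, fixing $C_j$, and sending each vertex $c$ of another cycle to the vertex labelled $\kappa(c)$. This is a homomorphism in which every vertex of $C_j$ has exactly one preimage. Hence $H\subseteq T_j\langle|H|\rangle$ for all $j$, and Lemma~\ref{lem:witness} gives $\delta_\chi(H,3)\le d''$. Since $T_0$ is on the list, $\chi(H)\le4$.

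We shall prove that every graph obtained by blowing up non-thin vertices of $F$ is $H$-free. The given weighting then yields arbitrarily large $H$-free graphs that contain $F$ and have minimum-degree ratio at least $d-o(1)$, so $\delta_\chi(H,3)\ge d$. As $d>1/2$, the vertices of positive weight span a triangle, and it also follows that $\chi(H)=4$.

Suppose that such a blow-up contains $H$. There are at most $L$ thin vertices, so we obtain a homomorphism $f:H_0\to F$ that sends no vertex of $P$ to a thin vertex.

\medskip\noindent\textbf{Step 1: selecting a witness.}
The set $J=f^{-1}(X)\cap V(P)$ is independent and meets each triangle of $P$ exactly once. Call a product of triangles, one from each factor, a \emph{box}. A box splits into $3^{m-1}$ disjoint triangles. By Theorem~\ref{thm:tools}(ii), its intersection with $J$ is therefore obtained by fixing one coordinate. Suppose that two boxes differ only in coordinate $k$, where their triangles share a vertex $v$. On the common tuples with $k$th entry $v$, membership in $J$ is constant if the fixed coordinate is $k$, and otherwise depends precisely on the fixed coordinate. Both boxes thus have the same fixed coordinate. Any two boxes are connected by a sequence of such changes, so this coordinate, say $j$, is the same for all boxes.

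We drop the index $j$. For $u\in U$, the three tuples $(u,a)$ lie in a common box, so either all or none belong to $J$. Let $I'$ be the set of $u$ for which all do. It is independent and meets each triangle of $T[U]$ exactly once.

\medskip\noindent\textbf{Step 2: locating the cycle.}
Each $u\in U\setminus I'$ has a neighbour $u'\in U\setminus I'$. Any two of the vertices $f(u,a)$ have a common rim neighbour of the form $f(u',b)$, so their class indices are equal or differ by $\pm2$. At least two of the three indices therefore coincide; denote this index by $\pi(u)$. For $c\in V(C)$ with $f(c)\in Y_i$, put $\pi(c)=i$. Two subsets of $[3]$ of size at least two have distinct representatives, and each has an element different from any given $\kappa(c)$. Hence $\pi$ is a homomorphism to the cycle $\Z_L$. It is defined outside the independent set $I'\cup\{c\in V(C):f(c)\in X\}$. Since $\chi(T)\ge4$, it is surjective.

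By (W2), either $I\subseteq I'$ or $I\cap I'=\varnothing$. Suppose the latter, and fix $x\in I$. By (W2), every other vertex of $I$ has a common neighbour with $x$ in $U\setminus I'$. By (W3), all of $\pi(U\setminus I')$ then lies within distance three of $\pi(x)$. Also (W1) gives $|I'|<|U|/2$, so every vertex of $T$ has a neighbour in $U\setminus I'$. The image of $\pi$ thus lies within distance four of $\pi(x)$, contrary to $L\ge11$. Therefore $I\subseteq I'$, and (W3) shows that $f$ maps $C$ into the rim. The closed walk $\pi(C)$ has odd length, so its winding number is nonzero.

\medskip\noindent\textbf{Step 3: constructing a weighting.}
Choose $c_1,c_2\in V(C)$ with $f(c_i)=z_i$, and choose $a\in[3]\setminus\{\kappa(c_1),\kappa(c_2)\}$. Define $g:V(T)\to V(F)$ as follows. Put $g=f$ on $C$ and $g(u)=f(u,a)$ on $I'$. For $u\in U\setminus I'$, put $g(u)=f(u,b)$, where $b\ne a$ and $f(u,b)\in Y_{\pi(u)}$. Consecutive classes are completely joined, so $g$ preserves all edges except possibly those between $I'$ and vertices of $C$ of colour $a$.

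Let $w(v)=|g^{-1}(v)\cap U|$. This is a weighting. By (W1), all vertices of $g(U)$ are $d'$-good, as is $f(c)$ whenever $\kappa(c)\ne a$. This gives (A1). Applying (W1) to a vertex $c$ of $C$ with $\pi(c)=i$ gives (A2). Finally, consider a link in $Y_i\cup Y_{i+3}$. Some subpath of $C$ has its ends mapped to the two vertices of the link and its interior mapped into $Y_{i+1}\cup Y_{i+2}$. This path has odd length. Its ends have different colours unless its interior contains the vertex of colour $3$, and that happens for at most one link. This gives (A3). Thus $w$ is $d'$-admissible, a contradiction.
\end{proof}

\section{Density of the tripartiteness thresholds}\label{sec:dense}

For a word $\mathbf c=(c_1,\ldots,c_\ell)\in\{3,4\}^\ell$ with $\ell\ge1$, define $a_0,\ldots,a_{\ell+1}$ by
\[
a_0=\tfrac18,\qquad a_{\ell+1}=0,\qquad a_{l-1}+a_{l+1}=c_la_l\quad(1\le l\le\ell).
\]
With $\varphi_c(x)=1/(c-x)$, this means that $a_l/a_{l-1}=\varphi_{c_l}\circ\cdots\circ\varphi_{c_\ell}(0)\in(0,1/2]$ for $1\le l\le\ell$. Put $\xi(\mathbf c)=a_1/a_0$. For $i\in[4]$, let $D_l(i)=[4]\setminus\{i\}$ if $c_l=3$, and $D_l(i)=[4]$ if $c_l=4$.

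Our first lemma uses Hall's argument for sums of continued fractions \cite{Hall}. Let $\alpha=2-\sqrt3$ and $\beta=(3-\sqrt5)/2$ be the fixed points of $\varphi_4$ and $\varphi_3$ in $[0,1/2]$.

\begin{lemma}\label{lem:sums}
For all sufficiently large $t$, every point of $[t\alpha,t\beta]$ is a limit of sums $\xi(\mathbf c_1)+\cdots+\xi(\mathbf c_t)$.
\end{lemma}

\begin{proof}
Write $\varphi_{\mathbf c}=\varphi_{c_1}\circ\cdots\circ\varphi_{c_\ell}$ and $J_{\mathbf c}=\varphi_{\mathbf c}([\alpha,\beta])$, allowing the empty word. The two one-letter extensions of $\mathbf c$ give subintervals of $J_{\mathbf c}$, one at each end. By induction, $\varphi_{\mathbf c}'(x)=(b_\ell-b_{\ell-1}x)^{-2}$, where $b_{-1}=0$, $b_0=1$ and $b_l=c_lb_{l-1}-b_{l-2}\ge2b_{l-1}$. On $[0,1/2]$ this derivative varies by a factor of at most two, and tends uniformly to zero as $\ell\to\infty$. In particular, both subintervals have length at least $\lambda|J_{\mathbf c}|$ for an absolute constant $\lambda>0$.

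Let $(t-1)\lambda\ge1$ and $x\in[t\alpha,t\beta]$. Starting from empty words, we maintain $t$ intervals $J_{\mathbf c}$ whose sum contains $x$ and whose lengths are all at least $\lambda$ times the largest. The longest interval is no longer than the sum of the others. It can therefore be replaced by one of its two end subintervals while keeping $x$ in the sum, and the condition on lengths is preserved. On repeating this, all $t$ words become arbitrarily long. The distance from $\xi(\mathbf c)=\varphi_{\mathbf c}(0)$ to any point of $J_{\mathbf c}$ then tends to zero.
\end{proof}

The second lemma concerns two recurrences, each required only where the other sequence is positive. This reflects the fact that (A1) imposes no general condition on vertices of weight zero.

\begin{lemma}\label{lem:chain}
Let $\eta\ge0$ and $s\in\mathbb R$. Suppose that real numbers $p_l^i,q_l^i$, where $i\in[4]$ and $0\le l\le\ell+1$, satisfy
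\begin{gather*}
q_0^i\le a_0+\eta,\qquad q_1^i\ge s-\eta,\qquad q_{\ell+1}^i=0,\\
q_{l-1}^i+q_{l+1}^i\ge\sum_{j\in D_l(i)}q_l^j-\eta\qquad\text{whenever $1\le l\le\ell$ and $p_l^i>0$},
\end{gather*}
and the same conditions with $p$ and $q$ exchanged. Then $s\le a_1+2\eta$.
\end{lemma}

\begin{proof}
Suppose not. We prove the following by induction on $l\in[\ell+1]$, simultaneously for $e_l^i=p_l^i-a_l$ and for $e_l^i=q_l^i-a_l$: all four numbers $e_l^i$ exceed $\eta$, and at least three are at least $\max_je_{l-1}^j$. This holds for $l=1$. If it holds for some $l\le\ell$, then all $p_l^i$ and $q_l^i$ are positive. Hence, for both choices of $e$,
\[
e_{l+1}^i\ge\sum_{j\ne i}e_l^j-e_{l-1}^i-\eta.
\]
The smallest of the three summands exceeds $\eta$, and the middle one is at least $e_{l-1}^i$. Thus $e_{l+1}^i>\max_{j\ne i}e_l^j$, which completes the induction. This contradicts $e_{\ell+1}^i=0$.
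\end{proof}

We now define the templates. Fix a large integer $M$, to be specified in Lemma~\ref{lem:optimal}, and let $m=\binom{16}8$. The \emph{gadget} of a word $\mathbf c$ has the following hub vertices, which form a set $X_{\mathbf c}$.
\begin{itemize}[leftmargin=2em]
\item Disjoint sets $P_1,\ldots,P_{17}$. For $i\in[4]$, the set $P_i$ is $\{x_0^i\}$, the set $P_{4+i}$ contains vertices $x_l^i$ for even $l\in[\ell]$, and $P_{8+i}$ contains vertices $x_l^i$ for odd $l\in[\ell]$. Apart from these, each of $P_5,\ldots,P_{17}$ has exactly one vertex, called \emph{spare}.
\item A set $K$ of $m+1$ vertices: one vertex $k_A$ for each $8$-subset $A$ of $[16]$, and one more.
\item Three vertices $h_1,h_2,h_3$ and a set $Z$ of $3M-1$ vertices.
\end{itemize}
It has four rim classes $Q$, $E=\{e_1,e_2\}$, $\{b\}$ and $\{b'\}$. Here $Q=Q_1\cup\cdots\cup Q_{16}$ is a copy of $P_1\cup\cdots\cup P_{16}$, with $y_l^i$ corresponding to $x_l^i$. Vertices of $P_j\cup Q_j$ are \emph{even} if $j\le8$ and \emph{odd} if $9\le j\le16$. The non-edges between the hub vertices and these classes are
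\begin{enumerate}[label=(N\arabic*),leftmargin=3em]
\item all pairs of an even and an odd vertex, except the pairs $x_l^iy_{l\pm1}^i$;
\item the pairs $x_l^iy_l^j$ with $l\ge1$ and $j\in D_l(i)$;
\item all pairs between $k_A$ and $\bigcup_{j\in A}Q_j$;
\item $h_1e_1$, $h_2e_2$, and the pairs $h_3y_0^i$ and $x_0^ib$ for $i\in[4]$.
\end{enumerate}
The \emph{test sets} of the gadget are the unions of sixteen of $P_1,\ldots,P_{17}$, the $m$-subsets of $K$, and the sets consisting of one $h_i$ and $M$ vertices of $Z$. They cover $X_{\mathbf c}$.

Take disjoint gadgets for $t$ words, and two further hub vertices $g_1,g_2$. The rim of the template $F$ is a cyclic concatenation of the segments below. Each symbol is a class, $\circ$ denotes a new non-thin vertex, and $\ast$ or $\ast_S$ denotes a new thin vertex.
\[
\begin{array}{ll}
\oo\tn z_1\ z\ z_2\tn\oo & \text{once},\\[2pt]
\oo\tn\tn\oo Q\oo\tn\tn\oo & \text{once for each gadget},\\[2pt]
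\oo\tn\tn\oo E\ b\oo b'\tn\oo & \text{once for each gadget},\\[2pt]
\oo\tS\oo\oo\tS\oo & \text{five times for each test set $S$ of each gadget},\\[2pt]
\oo\tn\oo & \text{any number of times that makes $L$ odd}.
\end{array}
\]
Each $\ast_S$ is nonadjacent to all of $S$, and $g_1z_1,g_2z_2$ are non-edges. All hub--rim pairs not excluded here or in (N1)--(N4) are edges. The hub is completely joined to an edge of the rim, and every rim vertex is adjacent to $g_1$ or $g_2$. Hence $\chi(F)=4$.

For a weighting $w$, put $d=\frac12+\frac1{2w(F)}$ and $\theta=d\,w(F)-w(X)$. Then
\begin{equation}\label{eq:balance}
w(Y)-w(X)=2\theta-1\qquad\text{and}\qquad w(F)=3-6\theta+4w(Y)-2w(X).
\end{equation}
Let $\overline w(v)$ be the weight of the non-neighbours of $v$ in $Y$ if $v\in X$, and in $X$ if $v\in Y$. The condition for $v$ to be $d$-good becomes
\begin{equation}\label{eq:good}
\overline w(v)\le\theta-1\quad(v\in X),\qquad
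w(Y_{i-1})+w(Y_{i+1})\ge\theta+\overline w(v)\quad(v\in Y_i),
\end{equation}
and (A2) becomes $w(Y_{i-1})+w(Y_{i+1})\ge\theta$.

A \emph{group} is a single vertex $\circ$ or one of the sets $Q$, $E$, $\{b,b'\}$, $\{z_1,z_2\}$. The groups partition the non-thin rim vertices other than $z$. Each group is the set of non-thin vertices of some $Y_{i-1}\cup Y_{i+1}$. Let $N$ be the number of groups, and put
\begin{equation}\label{eq:W}
\rho=\frac{17}{16}+\frac{m+1}m+3-\frac1M<6,\qquad
W=8N-1-4\rho t-\frac1{4M}\sum_{\mathbf c}\xi(\mathbf c),
\end{equation}
where the sum runs over the $t$ gadgets.

\begin{lemma}\label{lem:ideal}
There is a weighting $w^*$ with $w^*(F)=W>3$ in which every vertex is $(\frac12+\frac1{2W})$-good.
\end{lemma}

\begin{proof}
Give each $\circ$ weight $2$, and give $z_1,z_2$ weight $1$. In each gadget, give $x_l^i$ and $y_l^i$ weight $a_l$. Use the spare vertices to bring every $P_j$ and $Q_j$ to weight $1/8$, which is possible as $\sum_{l\ge1}a_l\le a_0$. Give weight $2/m$ to each vertex of $K$, weight $a_1$ to each of $h_1,h_2,h_3,b$, weight $(2-a_1)/M$ to each vertex of $Z$, weight $2-a_1$ to $b'$, and weight $1$ to each of $e_1,e_2$. All groups and test sets now have weight $2$, and $w^*(X_{\mathbf c})=2\rho+a_1/M$.

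Give $g_1,g_2$ weight $\mu$ and $z$ weight $2+\mu$, choosing $\mu$ so that $w^*(Y)-w^*(X)=3$. Here $\mu>0$, because the test segments outweigh the sets $X_{\mathbf c}$ and the first segment has weight $8+\mu$. Thus $\theta=2$, and \eqref{eq:balance} gives $w^*(F)=W$.

It remains to check \eqref{eq:good}. The vertex $x_0^i$ misses weight $1-a_1+w^*(b)=1$. For $l\ge1$, the vertex $x_l^i$ misses $1-a_{l-1}-a_{l+1}+c_la_l=1$. Every other hub vertex misses at most $1$. By the same computation, a vertex of $Q$ misses weight $1$ outside $K$, and it also misses weight $1$ in $K$. The vertices of $Q$, the vertices $\ast_S$ and $b$ thus miss at most $2$, and their neighbouring classes have total weight $4$. The vertices $e_i$ and $z_i$ satisfy \eqref{eq:good} with equality. Every other rim vertex misses nothing and has neighbouring classes of total weight at least $2$.
\end{proof}

The next lemma is the deficit count. It shows that a change in the weights costs at least as much as it gains.

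\begin{lemma}\label{lem:optimal}
If $M$ is a sufficiently large absolute constant, then $F$ has no $d$-admissible weighting with $d>\frac12+\frac1{2W}$.
\end{lemma}

\begin{proof}
Let $w$ be $d$-admissible with $d>1/2$, scaled so that $w(F)=1/(2d-1)$. We must show that $w(F)\ge W$. Summing (A2) over $i$ shows that $w(X)>0$, so $\theta\ge1$ by (A1) and \eqref{eq:good}. By (A2), each group has weight at least $\theta$; call the excess its \emph{surplus}. Since $z_1$ and $z_2$ are good,
\begin{equation}\label{eq:z}
w(z)\ge\theta+\max\{w(g_1),w(g_2)\}.
\end{equation}
The two vertices $\ast_S$ of a test segment form a link. By (A3), at least four of the five segments for $S$ contain a good vertex $\ast_S$. Each of these segments has weight at least $w(S)$ and total surplus at least $w(S)-\theta$.

If $w(g_1)$ or $w(g_2)$ were zero, then $z$ and the test segments would together weigh at least $w(X)$. Adding the two vertices $\circ$ of the first segment would give $w(Y)-w(X)\ge2\theta$, contrary to \eqref{eq:balance}. So $g_1$ and $g_2$ are good, and $\theta\le w(z_1)+w(z_2)\le2(\theta-1)$. Hence $\zeta=\theta-2$ is nonnegative.

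Let $\Sigma_{\mathbf c}$ be the total surplus in all segments belonging to a gadget. From \eqref{eq:balance} and \eqref{eq:z}, and the corresponding equalities for $w^*$, we obtain
\begin{equation}\label{eq:budget}
w(F)-W\ge(4N-2)\zeta+\sum_{\mathbf c}\Bigl(4\Sigma_{\mathbf c}-2\bigl(w(X_{\mathbf c})-w^*(X_{\mathbf c})\bigr)\Bigr).
\end{equation}

Fix a gadget. Let $\sigma$ be the total surplus in its two segments containing $Q$ and $E$. Let $\nu\ge0$ be least such that all its test sets have weight at most $\theta+\nu$. Then $\Sigma_{\mathbf c}\ge\sigma+4\nu$. Put $\tau=\theta+\nu=2+\zeta+\nu$ and $s=\max_iw(h_i)$. Averaging over test sets gives $w(Z)\le(3-1/M)(\tau-s)$ and shows that
\[
\Delta_1=\frac{17}{16}\tau-\sum_{j=1}^{17}w(P_j)\qquad\text{and}\qquad \Delta_2=\frac{m+1}m\tau-w(K)
\]
are nonnegative. With $\Delta=\Delta_1+\Delta_2+\sum_{i=1}^3(s-w(h_i))$, it follows that
\begin{equation}\label{eq:gain}
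w(X_{\mathbf c})-w^*(X_{\mathbf c})\le\rho(\zeta+\nu)+\frac{s-a_1}M-\Delta.
\end{equation}

Set $\omega=\Delta+\sigma+\zeta+\nu$. We claim that $s-a_1\le M_0\,\omega$ for an absolute constant $M_0$. All constants implicit in the following argument are independent of $M$, $t$ and $\mathbf c$. Since $s\le\tau\le2+\omega$, we may assume that $\omega$ is below a small absolute constant.

Deleting one $P_j$ from $P_1\cup\cdots\cup P_{17}$ leaves a test set, so $w(P_j)\ge\tau/16-\Delta_1$. In view of the total, $w(P_j)=1/8+O(\omega)$ for every $j$. In the same way each vertex of $K$ has weight $2/m+O(\omega)>0$. Every $k_A$ is therefore good, so each union of eight sets $Q_j$ has weight at most $1+\zeta$. As $w(Q)\ge2$, each such union has weight $1+O(\omega)$. Comparing unions that differ in one set gives $w(Q_j)=1/8+O(\omega)$. In particular, all $x_0^i$ and $y_0^i$ have positive weight.

Some $e_i$ has positive weight, and \eqref{eq:good} for this vertex gives $w(b)\ge w(h_i)-\sigma\ge s-\omega$. Also $w(h_3)\ge s-\omega$. A good hub vertex misses weight at most $1+\zeta$. A good vertex of $Q$ misses at most $\theta+\sigma=2+O(\omega)$, of which $1+O(\omega)$ lies in $K$. Put $p_l^i=w(x_l^i)$ and $q_l^i=w(y_l^i)$, both being zero for $l=\ell+1$. By (N1)--(N4), the conditions at $x_0^i$, and at $x_l^i$ when $l\ge1$ and $p_l^i>0$, give
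\[
1-q_1^i+s\le1+O(\omega),\qquad
1-q_{l-1}^i-q_{l+1}^i+\sum_{j\in D_l(i)}q_l^j\le1+O(\omega).
\]
The conditions at the vertices $y_l^i$ give the same statements with $p$ and $q$ exchanged. Lemma~\ref{lem:chain} thus applies with $\eta=O(\omega)$ and proves the claim.

Take $M\ge M_0$. Then \eqref{eq:gain} yields $w(X_{\mathbf c})-w^*(X_{\mathbf c})\le7(\zeta+\nu)+\sigma$. Since $\Sigma_{\mathbf c}\ge\sigma+4\nu$, each summand in \eqref{eq:budget} is at least $-14\zeta$. The segments containing $Q$ and $E$ have eleven groups between them, so $N\ge11t$. Consequently $w(F)-W\ge(4N-2-14t)\zeta\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $M$ as in Lemma~\ref{lem:optimal}. Then fix $t$ so large that Lemma~\ref{lem:sums} applies and $t(\beta-\alpha)/(4M)\ge32$. By Lemmas~\ref{lem:ideal} and~\ref{lem:optimal} and Theorem~\ref{thm:template}, the closure of $\mathcal D$ contains $\frac12+\frac1{2W}$ for each of our templates.

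Neither $L$ nor $N$ depends on the choice of the $t$ words. By \eqref{eq:W} and Lemma~\ref{lem:sums}, varying the words produces values of $W$ that are dense in an interval of length at least $32$. Inserting two more segments $\oo\tn\oo$ keeps $L$ odd and increases $N$ by four, so it translates this interval by $32$. The values of $W$ are therefore dense in a half-line $[W_0,\infty)$ with $W_0>0$. The theorem follows with $\gamma_0=1/(2W_0)$.
\end{proof}

\end{document}
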